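\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\eop}{\hspace{1em}$\square$}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dimv}{\underline\dim\,}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\sC}{\mathcal C}
\newcommand{\bw}{\mathbf w}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
\large Representations of species over division rings:\\
Kac's theorem for arbitrary Cartan matrices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study species of division rings of characteristic zero, with no assumption of finiteness over a ground field. Under a condition on traces, which is automatic when each division ring is finite dimensional over its centre, we prove that the dimension vector of every indecomposable representation is a positive root of the associated Kac-Moody Lie algebra, and that each positive real root is attained exactly once. The Cartan matrix need not be symmetrisable, and quivers over arbitrary skew fields of characteristic zero are included.

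For every generalised Cartan matrix we then construct a species whose indecomposables have precisely the positive roots as their dimension vectors. An example shows that a general species may miss an imaginary root.
\end{abstract}

MSC (2020): 16G20 (17B67 16K40).

\section{Introduction}

For a quiver without loops and an algebraically closed field, Kac \cite{Kac1} showed that taking dimension vectors maps the indecomposable representations onto the positive roots of a Kac-Moody Lie algebra, and is one-to-one over the real roots. The generalised Cartan matrix (GCM) of a quiver is symmetric. Hubery \cite{Hub} reached the symmetrisable GCMs by equipping the quiver with an automorphism, and the same root systems arise from species over finite fields \cite{Hua,DX,Hub}. Species over fields of Laurent series have recently been studied by Fei \cite{Fei}.

In all of this work the data are finite dimensional over one ground field. That field supplies the method, which is to count points or to compare dimensions of varieties. It also limits the result, since the degrees of the division rings at the vertices symmetrise the Cartan matrix.

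The modulations of Dlab and Ringel \cite{DR} require no ground field. They consist of division rings $D_i$, and bimodules $M_{ij}$ whose left and right duals agree. Dlab and Ringel related their representations to roots for Dynkin and Euclidean diagrams, and Ringel \cite{Ri} did so in rank two. If we put $c_{ij}=-\dim_{D_i}M_{ij}$ and do not insist on a symmetriser, then every GCM occurs. It is natural to ask how much of Kac's theorem is true in this generality.

The duality of $M_{ij}$ assigns a trace in the centre of $D_i$ to the identity map of $M_{ij}$. We say that the modulation has traces if this element is always the dimension $-c_{ij}$ (see \S2). Our main result is the following.

\begin{Thm}\label{Main}
Let $(D_i,M_{ij})$ be a modulation with traces, by division rings of characteristic zero. Let $C$ be its GCM, and choose any orientation. Then
\begin{enumerate}
\item the dimension vector of each indecomposable representation is a positive root of the Kac-Moody algebra $\mathfrak g(C)$;
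\item each positive real root is the dimension vector of exactly one indecomposable representation, up to isomorphism.
\end{enumerate}
\end{Thm}

The theorem applies to all bimodules of finite left and right dimension, provided each $D_i$ is finite dimensional over its own centre. It also applies to linear or semilinear representations of quivers over any skew field of characteristic zero. To our knowledge it is new both for non-symmetrisable $C$ and for ordinary quivers over a general skew field. The latter case already includes configurations of subspaces which violate Pappus's theorem, and so exist over no commutative field.

The existence of indecomposables for the imaginary roots turns out to depend on the modulation.

\begin{Thm}\label{Imag}
\begin{enumerate}
\item Every GCM $C$ has a modulation by fields of complex Laurent series such that, for every orientation, the dimension vectors of the indecomposables are precisely the positive roots of $\mathfrak g(C)$.
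\item The matrix $(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix})$ has a modulation by fields of characteristic zero with no indecomposable of dimension vector $(3,3)$.
\end{enumerate}
\end{Thm}

Thus Kac's theorem extends to all Kac-Moody algebras, while Theorem \ref{Main} cannot be strengthened to include every imaginary root. We do not know whether the hypotheses on traces and on the characteristic can be removed from Theorem \ref{Main}.

The proof of Theorem \ref{Main} uses neither algebraic geometry nor Kac's theorem. We apply the reflection functors of Crawley-Boevey and Holland \cite{CBH} for deformed preprojective algebras. Over an algebraically closed field, Crawley-Boevey \cite{CB2} determined which quiver representations lift to these algebras, and his criterion underlies the work on Kac's conjectures in \cite{CBV}. In \S3 we prove a criterion over a division ring. The indecomposable summands are replaced there by the composition factors of a representation over its ring of $\bQ$-linear endomorphisms, and we separate these factors by enlarging the division ring.

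In \S4 we unfold a modulation into trees, one over each $D_i$, using Jones-Wenzl idempotents \cite{We,EL}. This replaces the Galois unfolding of \cite{Hub}. The link between Temperley-Lieb categories and preprojective algebras appears in \cite{MOV}, and fusion quivers are unfolded in a similar spirit in \cite{EH}. Theorems \ref{Main} and \ref{Imag} are proved in \S5 and \S6 respectively.

\section{Modulations With Traces}

All division rings have characteristic zero. Representations consist of finite dimensional left vector spaces.

A modulation on a finite set $I$ consists of division rings $D_i$, $D_i$-$D_j$-bimodules $M_{ij}$ for $i\neq j$ which are finite dimensional on both sides, and bimodule maps
$$\ve_{ij}:M_{ij}\otimes_{D_j}M_{ji}\to D_i$$
which are perfect pairings over $D_i$. Its GCM has entries $c_{ii}=2$ and $c_{ij}=-\dim_{D_i}M_{ij}$. We join $i$ and $j$ by an edge when $c_{ij}<0$, assume that the resulting graph $\Gamma$ is connected, and orient its edges. Oriented cycles are allowed. A representation $X$ is given by $D_i$-spaces $X_i$ and a $D_i$-linear map $x_a:M_{ij}\otimes X_j\to X_i$ for each arrow $a:j\to i$.

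Let $(m_s)$ be a right $D_j$-basis of $M_{ij}$, and let $(m'_s)$ be the dual basis of $M_{ji}$ under $\ve_{ji}$. There is a bimodule map
$$\eta_{ij}:D_i\to M_{ij}\otimes M_{ji},\qquad 1\mapsto\sum_s m_s\otimes m_s',$$
satisfying the zigzag identities $(1\otimes\ve_{ji})(\eta_{ij}\otimes1)=1$ and $(\ve_{ji}\otimes1)(1\otimes\eta_{ij})=1$. The modulation \emph{has traces} if
$$\ve_{ij}\eta_{ij}=-c_{ij}\qquad\textrm{for all }i\neq j.$$

\begin{Prop}\label{examples}
Let $M=M_{ij}$ be a $D_i$-$D_j$-bimodule, finite dimensional on both sides. Suppose that $M$ is a direct sum of invertible bimodules, or that $D_i$ and $D_j$ are finite dimensional over their centres. Then there exist $M_{ji}$, $\ve_{ij}$ and $\ve_{ji}$ satisfying the above conditions.
\end{Prop}

\textit{Proof.} The element $\ve_{ij}\eta_{ij}$ is additive on direct sums, and for an invertible bimodule a Morita context gives the value 1.

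In the second case let $K$ and $K'$ be the centres of $D_i$ and $D_j$. They generate a commutative subring $S$ of $\End_\bZ(M)$ which is finite dimensional over each. We may assume that $S$ is local, with residue field $L$. Both $\Hom_K(S,K)$ and $\Hom_{K'}(S,K')$ are injective envelopes of $L$. Choose an $S$-isomorphism between them matching the elements $\Tr_{L/K}$ and $\Tr_{L/K'}$ of their socles. This yields an isomorphism $\Hom_K(M,K)\cong\Hom_{K'}(M,K')$, natural in the $S$-module $M$. The traces $D_i\to K$ and $D_j\to K'$ of the regular representations identify the two sides with $\Hom_{D_i}(M,D_i)$ and $\Hom_{D_j}(M,D_j)$. We thus obtain $M_{ji}$ and the two pairings.

Taking a basis adapted to a sub-bimodule shows that $\ve_{ij}\eta_{ij}$ is additive on short exact sequences. We may therefore assume that $M$ is an $L$-space and $M_{ji}=\Hom_L(M,L)$. Put $u=\sum_sm'_s(m_s)\in L$. For each $y\in L$, the element $\Tr_{L/K'}(yu)$ is the trace of $y$ on the $K'$-space $M$, so $u=\dim_LM$. The regular trace of the central element $\ve_{ij}\eta_{ij}$ is then $\Tr_{L/K}(u)=\dim_KM$. Hence $\ve_{ij}\eta_{ij}=\dim_{D_i}M$, and the same argument applies to $\ve_{ji}\eta_{ji}$. \eop

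From now until \S6 we fix a modulation with traces. The Weyl group $W$ acts on dimension vectors $\alpha\in\bZ I$, with basis $e_i$, and on weights $\lambda\in\bQ^I$, with basis $\varpi_i$, by
$$r_i(\alpha)=\alpha-(C\alpha)_i\,e_i,\qquad (r_i\lambda)_j=\lambda_j-c_{ji}\lambda_i.$$
The real roots are the images of the $e_i$ under $W$. The positive imaginary roots are the images of the fundamental set, which consists of those $\alpha>0$ with connected support and $C\alpha\leq0$. This holds for every GCM (\cite{Kac2}, Theorem 5.4).

To a walk $(i_0,\ldots,i_n)$ in $\Gamma$ we attach the bimodule $M_{i_0i_1}\otimes\cdots\otimes M_{i_{n-1}i_n}$, the trivial walk giving $D_{i_0}$. Consider the category whose objects are the walks from $i$ to $j$, and whose morphisms are the $\bQ$-linear combinations of composites of maps $1\otimes\ve\otimes1$ and $1\otimes\eta\otimes1$. Let $\sC(i,j)$ be its closure under finite direct sums and direct summands. We say that its objects \emph{end at} $j$. Each object $B$ has a two-sided dual $B^*\in\sC(j,i)$, and the left and right transposes of a morphism agree, since they do so for $\ve$ and $\eta$.

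For $B\in\sC(i,j)$ and a $D_i$-linear map $z:B\otimes V\to B\otimes V'$, we have the $D_j$-linear partial trace
$$\tr_B(z):V\longrightarrow B^*\otimes B\otimes V\xrightarrow{1\otimes z}B^*\otimes B\otimes V'\longrightarrow V'.$$
It has the usual properties:
\begin{gather*}
\tr_B\big((1\otimes g)z(1\otimes h)\big)=g\tr_B(z)h,\qquad \tr_{B\otimes B'}=\tr_{B'}\tr_B,\\
\tr_B\big((\phi\otimes1)z\big)=\tr_{B'}\big(z(\phi\otimes1)\big)\quad\textrm{for }\phi:B'\to B\textrm{ in }\sC.
\end{gather*}
Note that $\tr_{M_{ij}}(1)=-c_{ji}$.

A \emph{$\Pi^\lambda$-module} is a representation $X$ together with a $D_i$-linear map $\xi_a:X_i\to M_{ij}\otimes X_j$ for each arrow $a:j\to i$, such that
$$\mu(x,\xi)_i:=\sum_{a:j\to i}x_a\xi_a-\sum_{a:i\to j}\tr_{M_{ji}}(\xi_ax_a)=\lambda_i\qquad\textrm{for all }i.$$
We then say that $X$ \emph{lifts to} $\lambda$. The weights to which $X$ lifts form a subspace of $\bQ^I$. If $X$ lifts to $\lambda$, then so does each direct summand, as one sees by cutting $\xi$ down with an idempotent.

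The next lemma is the construction of \cite{CBH}, adapted to modulations.

\begin{Lem}\label{reflect}
If $\lambda_i\neq0$, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{r_i\lambda}$-modules which acts as $r_i$ on dimension vectors.
\end{Lem}

\textit{Proof.} By adjunction, the maps $x_a$ and $\xi_a$ on the edges at $i$ amount to two maps
$$X_i\xrightarrow{\ q\ }\bigoplus_jM_{ij}\otimes X_j\xrightarrow{\ p\ }X_i.$$
We include in $p$ a minus sign for each arrow starting at $i$. The relation at $i$ is then $pq=\lambda_i$, and the edge $i-j$ contributes $-\tr_{M_{ij}}\big((qp)_{jj}\big)$ to the relation at $j$.

Replace $X_i$ by $\ker p$, replace $q$ by the inclusion $q'$, and replace $p$ by $p'=qp-\lambda_i$. Then $p'q'=-\lambda_i$ and $q'p'=qp-\lambda_i$, so $\lambda_j$ becomes $\lambda_j-c_{ji}\lambda_i$. Since $p$ is onto, the dimension vector changes by $r_i$. Repeating the construction gives back the original module up to natural isomorphism. \eop

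\begin{Lem}\label{coset}
Let $J\subset I$, let $\lambda'=\sum_{i\notin J}\varpi_i$, and let $w$ be the shortest element of its coset $W_Jw$. Then there is an equivalence from $\Pi^{w^{-1}\lambda'}$-modules to $\Pi^{\lambda'}$-modules which acts as $w$ on dimension vectors.
\end{Lem}

\textit{Proof.} Apply Lemma \ref{reflect} along a reduced expression for $w$. The coordinates which have to be non-zero are the values of $\lambda'$ on the negative real coroots that $w^{-1}$ makes positive. As $w$ is shortest in its coset, none of these coroots is supported in $J$. \eop

\begin{Prop}\label{exist}
Every positive real root $\gamma$ is the dimension vector of an indecomposable representation.
\end{Prop}

\textit{Proof.} Write $w\gamma=e_j$ and take $J=\{j\}$. Since $\gamma>0$, the element $w$ is shortest in its coset. The space $D_j$ placed at the vertex $j$ is a $\Pi^{\lambda'}$-module, so Lemma \ref{coset} provides a representation $N$ of dimension vector $\gamma$ which lifts to $w^{-1}\lambda'$. Each summand $N'$ of $N$ also lifts, whence $w(\dimv N')\geq0$. These vectors add up to $e_j$, so $N$ is indecomposable. \eop

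\section{Trees Over A Division Ring}

In this section $P$ is a finite oriented tree and $D$ is a division ring. Representations of $P$ over $D$ are the representations of the modulation in which every division ring and every non-zero bimodule is $D$. The pairing $\lambda\cdot\alpha=\sum_v\lambda_v\alpha_v$ is invariant under the Weyl group $W(P)$.

For each positive real root $\gamma$, fix a representation $N_\gamma$ over $\bQ$ constructed as in Proposition \ref{exist}. The same construction over $D$ produces $D\otimes_\bQ N_\gamma$, which is therefore indecomposable. Taking $D=\overline\bQ$ shows that $\End(N_\gamma)/\rad\End(N_\gamma)=\bQ$.

\begin{Lem}\label{descent}
Let $Y$ be a representation over $D$, and let $B$ be a $D'$-$D$-bimodule of finite dimension over the division ring $D'$. If $D'\otimes N_\gamma$ is a summand of $B\otimes_DY$, then $D\otimes N_\gamma$ is a summand of $Y$.
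\end{Lem}

\textit{Proof.} Write $N=N_\gamma$. Both $B$ and $B'=\Hom_{D'}(B,D')$ are free over $D$. Hence every morphism $D'\otimes N\to B\otimes Y$ is a sum of morphisms induced by an element of $B$ and some $f:D\otimes N\to Y$. Likewise, every morphism $B\otimes Y\to D'\otimes N$ is a sum of morphisms induced by an element of $B'$ and some $g:Y\to D\otimes N$. If $D\otimes N$ is not a summand of $Y$, then every $gf$ lies in $D\otimes\rad\End(N)$. Every composite over $D'$ then lies in the nilpotent ideal $D'\otimes\rad\End(N)$. \eop

Given a representation $Y$ over $D$, let $E$ be its ring of endomorphisms as a representation over $\bQ$. This ring contains $D$. Therefore each $Y_v$ has finite length over $E$, and its $E$-submodules are $D$-subspaces. Let $S_1,\ldots,S_r$ be the non-isomorphic composition factors that occur, and let $\beta_t$ be the vector of multiplicities $([Y_v:S_t])_v$. We call the $\beta_t$ the \emph{types} of $Y$. Thus
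$$\dimv Y=\sum_t(\dim_DS_t)\,\beta_t.$$

\begin{Prop}\label{lift}
If $\lambda\cdot\beta_t=0$ for all $t$, then $Y$ lifts to $\lambda$.
\end{Prop}

\textit{Proof.} Consider the $D$-bimodule $B=\Hom_\bQ(D,\bQ)$. Given a $D$-linear map $\phi:V\to B\otimes_DV$, choose a basis of $V$, write $\phi(v_p)=\sum_qb_{pq}\otimes v_q$, and put $\Tr\phi=\sum_pb_{pp}(1)$. This rational number is independent of the basis, because $(db)(1)=(bd)(1)$. The pairing $(\phi,z)\mapsto\Tr(\phi z)$ identifies $\Hom_D(V,B\otimes V')$ with the full $\bQ$-dual of $\Hom_D(V',V)$.

The map $\xi\mapsto\mu(x,\xi)$ is $\bQ$-linear. It is enough to show that every functional $\tau$ on $\bigoplus_v\End_D(Y_v)$ which kills its image also kills $\lambda$. Represent $\tau$ by maps $\phi_v:Y_v\to B\otimes Y_v$. Then
$$0=\tau\big(\mu(x,\xi)\big)=\sum_{a:u\to v}\Tr\big((\phi_vx_a-(1\otimes x_a)\phi_u)\,\xi_a\big)$$
for all $\xi$, so $\phi$ commutes with the arrows.

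Choose a right $D$-basis $(b)$ of $B$ and write $\phi(y)=\sum_bb\otimes\phi_b(y)$. Each $\phi_b$ belongs to $E$. So $\phi$ respects any $E$-composition series of $Y_v$, and the map it induces on a factor depends, up to isomorphism, only on the $E$-module structure of that factor. Consequently
$$\tau(\lambda)=\sum_v\lambda_v\Tr\phi_v=\sum_t(\lambda\cdot\beta_t)\Tr(\phi|S_t)=0.\ \square$$

An indecomposable representation might have several types. We separate them by enlarging $D$, using the methods of Cohn \cite{Co}. Compare the realisation of rank functions in \cite{Sch}.

\begin{Lem}\label{cohn}
Let $B$ be a $D$-bimodule containing $D$ as a sub-bimodule. There exist a division ring $D'\supset D$ and a $D$-bimodule map $B\to D'$ which is the identity on $D$.
\end{Lem}

\textit{Proof.} Let $z\in B$ be the identity element of $D$, and let $R$ be the quotient of the tensor ring $T_D(B)$ by the ideal generated by $z-1$. Extend $z$ to a left basis of $B$. The words in this basis form a left basis of $T_D(B)$. Since $z$ commutes with $D$, the ideal is the left span of the elements $m(z-1)m'$, for words $m$ and $m'$. Hence the words not involving $z$ form a basis of $R$, and the filtration by length has associated graded ring $T_D(B/D)$.

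A tensor ring over a division ring satisfies the weak algorithm, and this property of a filtered ring depends only on its associated graded ring. A ring with a weak algorithm is a free ideal ring, and so embeds in a division ring (\cite{Co}, \S\S2.4, 2.6 and 7.5). \eop

\begin{Lem}\label{split}
For each type $\beta_t$ of $Y$, there is a division ring $D'\supset D$ such that $D'\otimes_DY$ has a summand of dimension vector $(\dim_DS_t)\beta_t$.
\end{Lem}

\textit{Proof.} A module of finite length over its endomorphism ring is a direct sum of modules with local endomorphism rings (\cite{CB1}, \S4). Decompose $Y$ in this way over $\bQ$, with projections $p_\iota\in E$. Each $Ep_\iota$ has a unique simple quotient, and $p_\iota$ annihilates every other simple module. Let $e\in E$ be the projection onto the sum of those summands for which this quotient is $S_t$. Every $y\in Y$ is a finite sum of its components $p_\iota y$. It follows that $e$ acts as the identity on the composition factors isomorphic to $S_t$, and as zero on the others.

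Choose $D$-bases of the $Y_v$ adapted to composition series. The arrows become matrices over $D$, acting on rows. The map $e$ becomes a family of matrices over $B=\End_\bQ(D)$, which contains $D$ as the right multiplications. These matrices commute with the arrows, and are block triangular with diagonal blocks 0 or 1. Apply the map $B\to D'$ of Lemma \ref{cohn} to their entries. We obtain an endomorphism of $D'\otimes Y$ which is block triangular with the same diagonal blocks. Its generalised eigenspace for the eigenvalue 1 is the required summand. \eop

\begin{Prop}\label{tree}
Let $Y$ be an indecomposable representation of $P$ over $D$. Then either $Y\cong D\otimes N_\gamma$ for a positive real root $\gamma$, or else $w\beta\geq0$ for every type $\beta$ of $Y$ and every $w\in W(P)$.
\end{Prop}

\textit{Proof.} Suppose first that $Y$ has a single type, and put $\alpha=\dimv Y$. By Proposition \ref{lift}, $Y$ lifts to every weight orthogonal to $\alpha$.

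If $\alpha=m\gamma$ with $\gamma$ real, use the weight from the construction of $N_\gamma$. Lemma \ref{coset} transforms the lift of $Y$ into a module concentrated at one vertex, so $Y\cong(D\otimes N_\gamma)^m$. Otherwise $\alpha$ is not proportional to any real root. Given $w$, we can choose $\lambda$ orthogonal to $\alpha$ but to none of the positive roots that $w$ makes negative. Lemma \ref{reflect} then yields a module of dimension vector $w\alpha$, so $w\alpha\geq0$.

In general, assume that $Y$ is not of the form $D\otimes N_\gamma$, and let $\beta$ be a type. By Lemma \ref{split}, a positive multiple of $\beta$ is the dimension vector of a summand of some $D'\otimes Y$. Enlarge $D'$ until the number of indecomposable summands is as large as possible. By Lemma \ref{split} again, each of them now has a single type. By Lemma \ref{descent}, none has the form $D'\otimes N_\gamma$. The first case applies to each, and gives $w\beta\geq0$. \eop

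In particular, $N_\gamma$ is the only indecomposable over $\bQ$ of dimension vector $\gamma$. It is therefore well defined for a finitely supported real root of an infinite locally finite tree. Lemma \ref{descent} holds for such trees as well. Note also that $D\otimes N_\gamma$ has a single type, which is proportional to $\gamma$.

\section{Unfolding A Modulation}

We return to a modulation with traces.

\begin{Lem}\label{JW}
For each $i\in I$ there is a locally finite tree $T_i$, whose vertices are certain walks starting at $i$, together with non-zero objects $B_v\in\sC(i,j)$ for the vertices $v$ ending at $j$, such that
\begin{enumerate}
\item the trivial walk $o$ is a vertex, and $B_o=D_i$;
\item $\Hom_\sC(B_u,B_v)$ is $\bQ$ if $u=v$, and is zero otherwise;
\item if $v$ ends at $j$, then $B_v\otimes M_{jl}$ is the direct sum of the $B_u$, where $u$ runs through the neighbours of $v$ ending at $l$.
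\end{enumerate}
In particular, $\sC(i,j)$ is semisimple, and its simple objects are the $B_v$ ending at $j$.
\end{Lem}

\textit{Proof.} We follow Wenzl's recursion \cite{We}. For a walk $v$ we define an idempotent $p_v$ on the corresponding tensor product, with image $B_v$ of dimension $n_v$ over $D_i$. If $B_v=0$, we discard $v$ and all its extensions. Each remaining walk is joined to the walk obtained by deleting its last step.

Set $p_o=1$. Suppose that $v$ extends $u$ by a step from $l$ to $j$. We shall have $p_v=p_v(p_u\otimes1)=(p_u\otimes 1)p_v$ and
\begin{equation}\label{close}
(1\otimes\ve_{lj})(p_v\otimes1)(1\otimes\eta_{lj})=\frac{n_v}{n_u}\,p_u.\tag{*}
\end{equation}
Let $v'$ extend $v$ by a step from $j$ to $m$. If $v=o$ or $m\neq l$, put $p_{v'}=p_v\otimes1$. Then (\ref{close}) for $v'$ is the trace condition. If $m=l$, put
$$a=(p_v\otimes1)(1\otimes\eta_{lj}),\qquad b=(1\otimes\ve_{lj})(p_v\otimes1),\qquad p_{v'}=p_v\otimes1-\frac{n_u}{n_v}\,ab.$$
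By (\ref{close}), the subtracted term is an idempotent with image isomorphic to $B_u$. So $n_{v'}=-c_{jl}n_v-n_u$. By the zigzag identities, the left side of (\ref{close}) for $v'$ is $(-c_{jl}-n_u/n_v)p_v$, as required. This proves 1 and 3.

The recursion also shows that $p_v$ is annihilated by every map $1\otimes\ve\otimes1$ applied after it, and by every map $1\otimes\eta\otimes1$ applied before it. By the zigzag identities and the trace condition, any composite of such maps is a rational multiple of one in which all the $\ve$ precede all the $\eta$. Part 2 follows. \eop

Orient $T_i$ as $\Gamma$ is oriented. By Lemma \ref{JW}, a representation $Y$ of $T_i$ over a division ring $D$ is the same thing as a $\bQ$-linear functor from each $\sC(i,j)$ to finite dimensional $D$-spaces, together with a natural map $Y(B\otimes M_{jl})\to Y(B)$ for each arrow $l\to j$. The space at the vertex $v$ is $Y(B_v)$. We shall use two constructions.

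A representation $X$ of the modulation gives a representation $U_iX$ of $T_i$ over $D_i$, namely
$$(U_iX)(B)=B\otimes X_j\qquad\textrm{for }B\in\sC(i,j).$$
Also, a representation $Y$ of $T_i$ and an object $B\in\sC(i,j)$ give a representation $Y(B\otimes-)$ of $T_j$, which has finite support if $Y$ does. We have
$$(U_iX)(B\otimes-)=B\otimes_{D_j}U_jX.$$

We view dimension vectors on $T_i$ as functions on the Grothendieck group of $\bigoplus_j\sC(i,j)$. Thus $e_v(B)$ is the multiplicity of $B_v$ in $B$. Let $\tilde r_j$ be the product of the reflections at all vertices ending at $j$, which are pairwise non-adjacent. Then $(\tilde r_j\beta)(B)=\beta(\tilde r_j[B])$, where
$$\tilde r_j[B]=\sum_l[B\otimes M_{jl}]-[B]\quad\textrm{if $B$ ends at $j$},\qquad \tilde r_j[B]=[B]\quad\textrm{otherwise}.$$
For a sequence $\bw=(j_1,\ldots,j_n)$ in $I$, put $w=r_{j_n}\cdots r_{j_1}$ and $\tilde w=\tilde r_{j_n}\cdots\tilde r_{j_1}$. The operator $\tilde w$ commutes with passing from $\beta$ to $\beta(B\otimes-)$. Moreover, for $B\in\sC(i,j)$,
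\begin{equation}\label{dim}
(\tilde w\,\dimv U_iX)(B)=(\dim_{D_i}B)\,(w\,\dimv X)_j.\tag{**}
\end{equation}
For a vertex $v$, let $\lambda^v$ be the finitely supported weight on $T_i$ such that $\lambda^v\cdot\beta=(\tilde w\beta)_v$ for all $\beta$.

\begin{Lem}\label{push}
If $U_iX$ lifts to $\lambda^o$ by means of finitely many non-zero maps, then $X$ lifts to $w^{-1}\varpi_i$.
\end{Lem}

\textit{Proof.} Let $u\to v$ be an arrow of $T_i$ lying over $a:l\to j$. In $U_iX$ it acts as $\tilde x=(1\otimes x_a)(\iota\otimes1)$, where $\iota:B_u\to B_v\otimes M_{jl}$ is the inclusion. Let $\tilde\xi:B_v\otimes X_j\to B_u\otimes X_l$ be the corresponding map of the lift. Summing over the arrows above $a$, put
$$\xi_a=\sum\tr_{B_v}\big((\iota\otimes1)\tilde\xi\big).$$
The properties of partial traces give
$$x_a\xi_a=\sum\tr_{B_v}(\tilde x\tilde\xi),\qquad \tr_{M_{jl}}(\xi_ax_a)=\sum\tr_{B_u}(\tilde\xi\tilde x).$$
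Hence $\mu(x,\xi)_j=\sum_v\lambda^o_v\tr_{B_v}(1)$, the sum being over the vertices ending at $j$.

This weight is the image of $\sum_v\lambda_v^o[B_v]=\tilde r_{j_1}\cdots\tilde r_{j_n}[D_i]$ under the additive map that sends $B\in\sC(i,j)$ to $\tr_B(1)\varpi_j$. Since $\tr_{B\otimes M_{jl}}(1)=-c_{lj}\tr_B(1)$, this map intertwines each $\tilde r_j$ with $r_j$. The weight is therefore $r_{j_1}\cdots r_{j_n}\varpi_i$. \eop

We also need a way back from the tree to the modulation.

\begin{Lem}\label{ind}
Let $Z$ be a finitely supported representation of $T_j$ over $\bQ$. There is a representation $N$ of the modulation with
$$U_jN=\bigoplus_uB_u\otimes_\bQ Z^u,\qquad Z^u:=Z(B_u^*\otimes-),$$
where $u$ runs through the vertices of $T_j$ ending at $j$, and with the following property. Let $\iota$ and $\pi$ be the inclusion and projection of the summand $D_j\otimes Z$ given by $u=o$. Then, for every $X$, each morphism $D_j\otimes Z\to U_jX$ has the form $U_j(f)\iota$, and each morphism $U_jX\to D_j\otimes Z$ has the form $\pi U_j(g)$.
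\end{Lem}

\textit{Proof.} By semisimplicity, $A\mapsto\Hom_\sC(D_j,-\otimes A)$ is an equivalence from $\sC(l,j)$ to the finitely supported functors on $\sC(j,l)$. So there are objects $N_l\in\sC(l,j)$ with $Z(B)=\Hom_\sC(D_j,B\otimes N_l)$ for $B\in\sC(j,l)$. The arrows of $Z$ come from morphisms $M_{ml}\otimes N_l\to N_m$ in $\sC$. This defines $N$. The stated decomposition is the isotypic decomposition of $B\otimes N_l$, because $\Hom_\sC(B_u,B\otimes N_l)=Z^u(B)$.

For any $A\in\sC(l,j)$, let $\iota$ and $\pi$ denote the inclusion and projection of the $D_j$-isotypic part of $-\otimes A$, and let $V$ be a $D_l$-space. Then $f\mapsto(1\otimes f)\iota$ is a bijection from $\Hom_{D_l}(A,V)$ to the $D_j$-linear natural maps from this isotypic part to $-\otimes V$. Similarly, $g\mapsto\pi(1\otimes g)$ is a bijection from $\Hom_{D_l}(V,A)$ to the natural maps in the other direction. Indeed, it suffices to take $A=B_v^*$, and then these are the two adjunctions between $B_v$ and $B_v^*$, up to non-zero scalars.

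Taking $A=N_l$ and $V=X_l$ produces the components of $f$ and $g$. They commute with an arrow $l\to m$ by the injectivity of the same bijections. For $f$ we apply this with $A=M_{ml}\otimes N_l$ and $V=X_m$, and for $g$ with $A=N_m$ and $V=M_{ml}\otimes X_l$. \eop

\section{Indecomposable Representations}

Let $\bw=(j_1,\ldots,j_n)$. A representation $Y$ of $T_i$ over $D$ is \emph{$\bw$-clean} if it has no summand $D\otimes N_\gamma$ such that
$$\tilde r_{j_{k-1}}\cdots\tilde r_{j_1}\gamma=e_u\qquad\textrm{for some $k\leq n$ and some $u$ ending at $j_k$}.$$
This property passes to direct summands and to locally finite direct sums. By Lemma \ref{descent}, it also passes from $Y$ to $B\otimes_DY$. A representation $X$ of the modulation is $\bw$-clean if every $U_iX$ is.

\begin{Lem}\label{clean}
If $Y$ is $\bw$-clean, then $\tilde w\,\dimv Y\geq0$. If moreover $(\tilde w\,\dimv Y)_v=0$, then $Y$ lifts to $\lambda^v$ by means of finitely many non-zero maps.
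\end{Lem}

\textit{Proof.} Let $P$ be the ball of radius $n+1$ about $v$. Define $w_P\in W(P)$ in the same way as $\tilde w$, using only the vertices of $P$. Then $(w_P\beta)_v=\lambda^v\cdot\beta$ for all $\beta$ on $P$. We claim that $\lambda^v\cdot\beta\geq0$ for every type $\beta$ of every indecomposable summand of $Y|_P$.

If not, then by Proposition \ref{tree} there is a summand $D\otimes N_\gamma$ with $(w_P\gamma)_v<0$. Suppose that $\gamma$ first becomes negative at the $k$-th step. Just before that step it equals $e_u$, for some $u$ ending at $j_k$. Each step spreads a support by at most one edge. Hence $u$ is within distance $n-k$ of $v$, and $\gamma$ is supported within distance $n-1$ of $v$. The projection onto this summand therefore extends by zero to an endomorphism of $Y$. This contradicts cleanness, and proves the claim.

The first statement follows at once. If $\lambda^v\cdot\dimv Y=0$, then $\lambda^v$ vanishes on all these types. Proposition \ref{lift} gives a lift of $Y|_P$, which we extend by zero. \eop

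\begin{Prop}\label{real}
Let $X$ be an indecomposable representation which is $\bw$-clean, but is not clean for the sequence $(j_1,\ldots,j_n,j)$. Then $w\,\dimv X=e_j$, and $X$ is determined up to isomorphism by $\bw$ and $j$.
\end{Prop}

\textit{Proof.} By assumption, some $U_iX$ has a summand $D_i\otimes N_\gamma$ with $\tilde w\gamma=e_v$, where $v$ ends at $j$. We first move this summand to the base point of $T_j$.

Consider the finitely supported representation $Y=N_\gamma(B_v\otimes-)$ of $T_j$ over $\bQ$. Since $D_i\otimes Y$ is a summand of $B_v\otimes U_jX$, it is $\bw$-clean, and hence so is $Y$. The vector $\tilde w\,\dimv Y=e_v(B_v\otimes-)$ is supported on vertices ending at $j$, and takes the value 1 at $o$. By Lemma \ref{clean}, $Y$ has an indecomposable summand $Z$ such that $\tilde w\,\dimv Z$ is non-negative, supported on these vertices, and non-zero at $o$. Applying $\tilde r_j$ makes this vector negative. So $Z=N_{\gamma'}$ for some real root $\gamma'$, by Proposition \ref{tree}. The support of a root is connected, whence $\tilde w\gamma'=e_o$. Thus $Z$ depends only on $\bw$ and $j$. By Lemma \ref{descent}, $D_j\otimes Z$ is a summand of $U_jX$.

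Let $N$ be the representation attached to $Z$ by Lemma \ref{ind}. For each $u$ ending at $j$, the representation $D_j\otimes Z^u$ is a summand of $B_u^*\otimes U_jX$, so it is $\bw$-clean. Therefore $U_jN$ is $\bw$-clean. Also
$$\tilde w\,\dimv Z^u=e_o(B_u^*\otimes-)=e_u.$$
This has two consequences. First, $w\,\dimv N=e_j$ by (\ref{dim}). Secondly, $Z^u$ is indecomposable by Lemma \ref{clean}, and is not isomorphic to $Z$ when $u\neq o$.

By Lemma \ref{descent}, every endomorphism of $D_j\otimes Z$ that factors through $B_u\otimes Z^u$ with $u\neq o$ is therefore radical. It follows that
$$\chi:\End(N)\to\End(D_j\otimes Z)/\rad,\qquad h\mapsto\pi U_j(h)\iota,$$
is a ring homomorphism. Since $D_j\otimes Z$ is a summand of $U_jX$, Lemma \ref{ind} gives $f:N\to X$ and $g:X\to N$ with $\chi(gf)=1$. So $fg$ is not nilpotent, and it is an automorphism of $X$ by Fitting's lemma. Hence $N\cong X\oplus X'$ for some $X'$.

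Both $U_jX$ and $U_jX'$ are $\bw$-clean. As $\Gamma$ is connected, Lemma \ref{clean} and (\ref{dim}) show that $w\,\dimv X$ and $w\,\dimv X'$ are non-negative. Their sum is $e_j$, so $X'=0$ and $X\cong N$. \eop

\medskip
\textit{Proof of Theorem \ref{Main}.} Let $X$ be indecomposable, of dimension vector $\alpha$. Every representation is clean for the empty sequence. So if $X$ fails to be clean for some sequence, then $\alpha$ is a real root by Proposition \ref{real}.

Suppose that $X$ is clean for all sequences. Then every vector in $W\alpha$ is positive, by Lemma \ref{clean} and (\ref{dim}). Choose $\beta=w_0\alpha$ of least height, so that $C\beta\leq0$, and let $J$ be its support. We must show that $J$ is connected, for then $\beta$ lies in the fundamental set.

Let $w$ be the shortest element of $W_Jw_0$. The vector $w\alpha$ is supported in $J$, and is non-zero on every component of $J$. For each $i\notin J$ we have $(w\alpha)_i=0$, so $X$ lifts to $w^{-1}\varpi_i$ by Lemmas \ref{clean} and \ref{push}. Adding these lifts, we make $X$ into a $\Pi^{w^{-1}\lambda'}$-module, where $\lambda'=\sum_{i\notin J}\varpi_i$. This module is indecomposable, since $X$ is. By Lemma \ref{coset} there is an indecomposable $\Pi^{\lambda'}$-module of dimension vector $w\alpha$. Hence $J$ is connected, and Part 1 is proved.

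For Part 2, existence is Proposition \ref{exist}. Let $\alpha$ be a positive real root. Choose a shortest sequence $\bw$ such that $w\alpha$ is a simple root, say $e_j$. Since $r_jw\alpha<0$, an indecomposable $X$ of dimension vector $\alpha$ is not clean for $(j_1,\ldots,j_n,j)$. It is $\bw$-clean, for otherwise Proposition \ref{real} would give a shorter sequence taking $\alpha$ to a simple root. So $X$ is determined by $\bw$ and $j$. \eop

\section{Imaginary Roots}

Let $C$ be any GCM, which we may take to be indecomposable. Put $D_i=\bC(\!(t_i)\!)$. For each edge $i-j$ let
$$M_{ij}=M_{ji}=\bC(\!(s)\!),\qquad\textrm{where } t_i=s^{-c_{ij}}\textrm{ and }t_j=s^{-c_{ji}}.$$
The substitutions on different edges need not be compatible around a cycle, and this is what permits $C$ to be non-symmetrisable. (For similar species with a ground field, see \cite{GLS,Fei}.) By Proposition \ref{examples} and Theorem \ref{Main}, the first part of Theorem \ref{Imag} will follow once we realise every positive imaginary root.

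Let $T$ be a tree mapping to $\Gamma$, in which every vertex over $j$ has exactly $-c_{ij}$ neighbours over $i$. Orient it as $\Gamma$ is oriented. By a root of $T$ we mean a root of a finite subtree. Write $(-,-)$ for the symmetric bilinear form of $T$, and let $h$ be the linear map sending $e_v$ to $e_i$ for $v$ over $i$. The next proof adapts the corresponding argument in \cite{Hub}, which is based on Lemma 5.3 of \cite{Kac2}.

\begin{Lem}\label{onto}
Every positive imaginary root of $C$ has the form $h(\beta)$, for a positive root $\beta$ of $T$.
\end{Lem}

\textit{Proof.} We have $\sum_{v\textrm{ over }i}(\beta,e_v)=(Ch(\beta))_i$. So $h$ intertwines the product of the reflections over $i$ with $r_i$, and we need only treat a vector $\alpha$ in the fundamental set. Among the positive roots $\beta$ with $h(\beta)\leq\alpha$, choose one of greatest height. Put $\gamma=h(\beta)$ and suppose that $\gamma\neq\alpha$.

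If $\gamma_i<\alpha_i$ and $v$ lies over $i$, then $\beta+e_v$ is not a root, so $(\beta,e_v)\geq0$. Hence $(C\gamma)_i\geq0$ for such $i$. As the support of $\alpha$ is connected, it follows that $\gamma$ has the same support.

Let $J$ be a component of the support of $\alpha-\gamma$, with principal submatrix $C_J$. Then $C_J(\alpha-\gamma)|_J\leq0$, so $C_J$ is not of finite type. Also $C_J\gamma|_J\geq0$, and therefore $C_J\gamma|_J=0$ (\cite{Kac2}, Theorem 4.3). This forces $J$ to be the whole support of $\alpha$, and forces $(\beta,e_v)=0$ for all $v$ over $J$. So the support of $\beta$ is a Euclidean diagram, and $\beta$ is a multiple of its null root. But then $\beta+e_v$ is a root for each $v$ in that support, a contradiction. \eop

By Kac's theorem \cite{Kac1}, each positive root of $T$ is the dimension vector of an indecomposable complex representation. It remains to push such representations down to the modulation. The argument is modelled on covering theory \cite{Gab}.

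\begin{Prop}
If $Z$ is a finitely supported indecomposable representation of $T$ over $\bC$, then the modulation has an indecomposable representation of dimension vector $h(\dimv Z)$.
\end{Prop}

\textit{Proof.} Label the edges $e$ of $T$ by integers $k_e$ so that, at each vertex over $j$, the edges leading to vertices over $i$ carry a complete set of residues modulo $-c_{ij}$. This can be done by working outwards from one vertex.

Put $X_i=D_i\otimes_\bC\bigoplus_{v\textrm{ over }i}Z_v$. Let $j\to i$ be an arrow, and write $M=\bC(\!(s)\!)$, $t_i=s^a$ and $t_j=s^b$. By trace duality, a structure map for this arrow is the same as an $M$-linear map $M\otimes_{D_j}X_j\to M\otimes_{D_i}X_i$. We take $\sum_es^{k_e}Z_e$, summed over the arrows $e$ above $j\to i$.

An endomorphism $\phi$ of $X$ has coefficients $\phi(v',v,n):Z_v\to Z_{v'}$, where $v$ and $v'$ lie over the same $i$ and $n$ is the exponent of $t_i$. Fix $u$ over $j$, $v'$ over $i$, and a power of $s$. By the choice of labels, this power occurs just once on each side of the equation that $\phi$ must satisfy. The equations are therefore
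$$\phi(v',v,n)\,Z_e=Z_{e'}\,\phi(u',u,m)\qquad\textrm{for }e:u\to v,\quad e':u'\to v',\quad k_e+an=k_{e'}+bm.$$

Form the graph with vertices the triples $(v',v,n)$, and with one edge for each equation. Both of its projections to $T$ are coverings, again by the choice of labels. Since $T$ is a tree, each component is the graph of an automorphism $g$ of $T$ over $\Gamma$, decorated by an integer $n_g(v)$ at each vertex. The components form a group under $(v'',v',n')(v',v,n)=(v'',v,n+n')$. Thus $\phi$ is a family of morphisms $\phi_g:Z\to g^*Z$ indexed by this group, and composition is convolution, with finite sums.

The $\phi$ for which no $\phi_g$ is an isomorphism form an ideal $\mathfrak r$. It is nilpotent by the Harada-Sai lemma (\cite{ARS}, \S VI.1). If $g^*Z\cong Z$, then $g$ preserves the finite tree supporting $Z$, and hence its centre. Since $g$ cannot reverse an edge, all such $g$ fix a common vertex $v_0$ of the support. They are determined by the additive invariant $n_g(v_0)$.

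If $\phi\notin\mathfrak r$, then among the $g$ with $\phi_g$ an isomorphism there is one with $n_g(v_0)$ least, because the entries of $\phi$ are Laurent series. Comparing these leading terms shows that $\End(X)/\mathfrak r$ has no zero divisors. So $\End(X)$ has no idempotents other than 0 and 1. \eop

This proves the first part of Theorem \ref{Imag}. For the second part we use a field in which all the relevant difference equations can be solved. Differentially closed fields play a similar role in \cite{Ri}.

Let $G=\langle\sigma\rangle*\langle\tau\rangle$ be the free product of two groups of order 2. It acts on $\bQ(y)$ by $\sigma y=-y$ and $\tau y=1-y$. Suppose that $G$ acts on a field $F$, and semilinearly on a three dimensional $F$-space $V$. Then $G$ acts on the function field $F'$ of the affine space $V^3$, and the three tautological vectors form an invariant basis of $F'\otimes V$. Iterating this and taking a union, we obtain a field $F\supset\bQ(y)$ over which every three dimensional semilinear representation of $G$ has an invariant basis.

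Take $D_1=F^\sigma$, $D_2=F^\tau$ and $M_{12}=M_{21}=F$, with the arrow $1\to2$. Then $c_{12}=c_{21}=-2$. By Galois descent, a representation consists of an $F$-space $V_1$ with a semilinear involution $\sigma$, an $F$-space $V_2$ with a semilinear involution $\tau$, and an $F$-linear map $x:V_1\to V_2$. Suppose that one of dimension vector $(3,3)$ is indecomposable.

If $x$ is invertible, then $G$ acts on $V_1\cong V_2$, and an invariant basis decomposes the representation. So $x$ is not invertible. As there is no simple summand, we have
$$\ker x\cap\sigma(\ker x)=0,\qquad \operatorname{im}x+\tau(\operatorname{im}x)=V_2.$$
Thus $\ker x$ is a line $Fv$, and $H=\operatorname{im}x\cap\tau(\operatorname{im}x)$ is a $\tau$-stable line. Put $U=x^{-1}(H)$ and $z=x\sigma v$.

If $z\in H$, then $U=\langle v,\sigma v\rangle$. Choose a $\sigma$-stable complement $Fv'$ to $U$. The representation is the direct sum of $(U,H)$ and $(Fv',\langle xv',\tau xv'\rangle)$. If $z\notin H$, then it is the direct sum of $(\langle v,\sigma v\rangle,\langle z,\tau z\rangle)$ and $(U\cap\sigma U,H)$. Both cases are contradictions, and the proof of Theorem \ref{Imag} is complete.

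\end{document}
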